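\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{The three-pulse electric-dipole echo in glasses in a magnetic field determines the distribution of tunneling rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing high-field formula for the three-pulse echo in glasses holds only for delays short on the scale of the nuclear quadrupole interaction. Its shape is independent of the structure of the two-level systems (TLS's). We remove this restriction on the delays, for any nuclear spin and any electric field gradients, and bound the remainder. We then solve the inverse problem for uniaxial gradients that rotate during tunneling. The high-field echo determines the whole joint distribution of the quadrupole constant and the rotation angle, and we give explicit formulas for its moments. A set of ratios $T/\tau$ of the two delays is sufficient if and only if it is infinite, so the high-field two-pulse echo is not sufficient. For spin $J\ge3/2$ the distribution of TLS asymmetries is determined as well. Data of accuracy $\delta$ fix the joint distribution with accuracy of order $1/\ln(1/\delta)$, and this order is optimal. The results also apply to dipole-coupled pairs of spins $1/2$. For larger dipolar clusters part of the echo is in general lost even in an infinite field.
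\end{abstract}

\maketitle

\section{Introduction}

Below about 1~K the thermal and dielectric behavior of glasses is governed by two-level systems (TLS's), small groups of atoms that tunnel between two configurations \cite{AHVP}. The tunneling model does not say how these atoms move. The electric-dipole echo offers a way to find out. In its three-pulse version the glass is excited at the times $0$, $\tau$ and $\tau+T$ and responds at $2\tau+T$. The two-pulse echo corresponds to $T=0$.

In 2002 the echo of nonmagnetic glasses was found to depend on a weak magnetic field \cite{Ludwig}. W\"urger, Fleischmann and Enss \cite{WFE} traced the effect to nuclear quadrupole moments, which feel different electric field gradients in the two wells. Isotope substitution in glycerol confirmed this \cite{Nagel}. The two-pulse theory was developed in \cite{WFE,Wurger,Parshin,SP1} and extended to the dipole-dipole interaction of nuclear spins in \cite{Baz,SP2}.

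Beltukov and Parshin \cite{BP} treated the three-pulse echo. For a Larmor frequency $\omega$ much larger than the quadrupole splitting $q_0$, and for $q_0(\tau+T)\lesssim1$, they obtained ($\hbar=1$)
\begin{equation}\label{BP}
P_{\rm echo}\propto1-\frac{C}{\omega^2}\sum_{k=1,2}\frac1{k^2}
\sin^2\frac{k\omega\tau}2\,\sin^2\frac{k\omega(\tau+T)}2 .
\end{equation}
The tunneling motion enters only through the constant $C$. Shumilin and Parshin \cite{SP2} suggested, for the dipolar case, that longer delays might give structural information by numerical analysis. Models of rotating molecules have been compared with echo data on glycerol \cite{Baz,Bart}. To our knowledge it has not been established what the echo determines uniquely when no form of the underlying distribution is assumed.

Two parts of magnetic resonance are close to this problem. The exact modulation formula for an electron spin echo is due to Mims \cite{Mims}, and its TLS version is our starting point. In two-dimensional exchange NMR, Spiess and co-workers \cite{Spiess} obtain reorientation angles from the correlation of two quadrupole frequencies at a known coupling constant. Such spectra are inverted by numerical regularization \cite{Beek}. We borrow the idea of correlating two frequencies. In our problem the coupling constant has an unknown distribution too, the signal is weighted by forbidden-transition probabilities, and the TLS eigenstates mix the two wells.

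The purpose of this paper is to extend Eq.~(\ref{BP}) to long delays and to solve the resulting inverse problem. The extension is Eqs.~(\ref{law}) and (\ref{S}). The inversion formula is Eq.~(\ref{inv}), and its optimal accuracy is given by Eq.~(\ref{sharp}).

\section{Echo in a Multi-Level System}

We use the model of \cite{Parshin,BP}. Let $\widehat W\pm\widehat V$ be the nuclear Hamiltonians in the two wells. Let $\Delta$ be the TLS asymmetry, $\Delta_0$ the tunneling amplitude, $E=(\Delta^2+\Delta_0^2)^{1/2}$, and $x=\Delta/E$. The nuclear energies are negligible compared with $E$, so we drop the part of the interaction that connects the two TLS eigenstates. In the upper and lower eigenstates the nuclei then evolve with
\begin{equation}\label{h}
\hat h_\pm=\widehat W\pm x\widehat V,\qquad U_\pm(t)=e^{-i\hat h_\pm t}.
\end{equation}
Unlike \cite{BP}, we do not identify the spectra of $\hat h_+$ and $\hat h_-$. As in that paper, the nuclei are unpolarized, the pulses are too short to affect them, and relaxation is ignored. All statements below, including the high-field limits, refer to this model.

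Write the density matrix as a $2\times2$ array of nuclear operators. The first pulse creates a block $\rho_{+-}$ proportional to the unit operator. It evolves into $e^{-iE\tau}U_+(\tau)U_-^\dagger(\tau)$. The second pulse transfers it to $\rho_{++}$ and $\rho_{--}$ with opposite signs. These blocks are conjugated by $U_+(T)$ and $U_-(T)$, respectively. The third pulse transfers them to $\rho_{-+}$, again with opposite signs. After a further time $\tau$ the phase $E\tau$ cancels, and the nuclei multiply the bare echo by
\begin{gather}
R=\tfrac12\left[r(\tau,\tau+T)+r(\tau+T,\tau)\right],\label{R}\\
r(t_+,t_-)={\rm tr}\left[U_-(t_-)U_+(t_+)U_-^\dagger(t_-)U_+^\dagger(t_+)\right].\nonumber
\end{gather}
The trace is normalized by ${\rm tr}\,1=1$. This is the formula of Mims \cite{Mims}. For nuclei that do not interact with each other, $r$ is a product of one-nucleus factors, each of modulus at most one.

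We denote by $\langle\cdots\rangle$ the average over TLS's, weighted by their contributions to the bare echo. We make two assumptions about it.

First, the direction ${\bf n}$ of the magnetic field is uniformly distributed relative to the field gradients. This holds if the gradients are uncorrelated with the TLS dipole moment, or if the signal is averaged over field directions.

Second, $x$ is independent of the gradients and $\langle x^2\rangle>0$. For weak pulses the standard distribution $d\Delta\,d\Delta_0/\Delta_0$ with the weight $(\Delta_0/E)^4$ gives $x$ the density $\frac34(1-x^2)$. We do not need this particular form.

\section{Echo in a High Magnetic Field}\label{sec:high}

Consider first one nucleus with spin $J\ge1$ and magnetic moment $\mu$. Put ${\cal N}=2J+1$ and $\omega=\mu H/J$, and direct the $z$ axis along ${\bf n}$. Then
\begin{equation}
\widehat W=-\omega\hat J_z+A_{\alpha\beta}\hat J_\alpha\hat J_\beta,\qquad
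\widehat V=B_{\alpha\beta}\hat J_\alpha\hat J_\beta .
\end{equation}
Here $\varphi^{(1,2)}=A\pm B$ are the field gradients in the two wells, in frequency units. They are arbitrary real symmetric traceless tensors of norm at most $q_0$. We define
\begin{gather}
a=A_{zz},\qquad b=B_{zz},\qquad |B|^2=B_{\alpha\beta}B_{\alpha\beta},\nonumber\\
w_1=B_{xz}^2+B_{yz}^2,\qquad w_2=\tfrac14(B_{xx}-B_{yy})^2+B_{xy}^2 .
\end{gather}
In this section $\omega/q_0$ exceeds a constant that depends only on $J$. The constants in the $O$ symbols also depend only on $J$, and in particular not on the delays.

The Zeeman levels are nondegenerate. Hence the eigenvectors of $\hat h_\pm$ are $|m\pm\rangle=|m\rangle+O(q_0/\omega)$, and the level spacings are
\begin{multline}\label{eps}
\varepsilon^\pm_{km}=E_m^\pm-E_{m+k}^\pm\\
=k\omega-\gamma_{km}(a\pm xb)+O(q_0^2/\omega),
\end{multline}
where $\gamma_{km}=3k(m+k/2)$.

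The overlaps $\chi_{jm}=\langle j+|m-\rangle$ obey the exact identity $(E_j^+-E_m^-)\chi_{jm}=2x\langle j+|\widehat V|m-\rangle$. Therefore $\chi_{mm}=1+O(q_0/\omega)$ and
\begin{equation}\label{chi}
\chi_{jm}=\frac{2xV_{jm}}{(m-j)\omega}+O\!\left(\frac{|B|q_0}{\omega^2}\right),\qquad j\ne m .
\end{equation}
Let $u_{mm'}=\langle m-|U_+(t_+)|m'-\rangle$. For $m\ne m'$ the unitarity of $\chi$ gives
\begin{multline}\label{u}
u_{mm'}=\sum_j\chi_{jm}^*\chi_{jm'}\left(e^{-iE_j^+t_+}-e^{-iE_{m'}^+t_+}\right)\\
=\chi_{mm'}\left(e^{-iE_m^+t_+}-e^{-iE_{m'}^+t_+}\right)+O\!\left(\frac{|B|q_0}{\omega^2}\right).
\end{multline}
Since $u$ is unitary too, Eq.~(\ref{R}) can be written as
\[
1-r=\frac1{\cal N}\sum_{m\ne m'}\left[1-e^{-i(E_m^--E_{m'}^-)t_-}\right]|u_{mm'}|^2 .
\]
The only nonzero off-diagonal elements of $\widehat V$ have $|V_{m+k,m}|^2={\cal N}g_{km}w_k$ with $k=1,2$ and $-J\le m\le J-k$. Here
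\begin{equation}
g_{1m}=\frac{(2m+1)^2f_m}{4\cal N},\qquad g_{2m}=\frac{f_mf_{m+1}}{4\cal N},
\end{equation}
and $f_m=J(J+1)-m(m+1)$. Inserting Eqs.~(\ref{chi}) and (\ref{u}), we get for all delays
\begin{multline}\label{one}
1-r=\frac{16x^2}{\omega^2}\sum_{k,m}\frac{g_{km}w_k}{k^2}(1-\cos\varepsilon_{km}^+t_+)\\
\times(1-\cos\varepsilon_{km}^-t_-)+O\!\left(\frac{|B|^2q_0}{\omega^3}\right).
\end{multline}

Now let a TLS carry any number of such nuclei, possibly infinite. We require only $\langle{\cal B}^2\rangle<\infty$, where ${\cal B}=\sum_i|B_i|^2$. Applying the identity $1-\prod_ir_i=\sum_i(1-r_i)\prod_{j<i}r_j$ twice, we find
\[
\Big|1-\prod_ir_i-\sum_i(1-r_i)\Big|\le\Big(\sum_i|1-r_i|\Big)^2=O\!\left(\frac{{\cal B}^2}{\omega^4}\right).
\]
Thus the contributions (\ref{one}) add up to this accuracy.

Next we drop the remainder in Eq.~(\ref{eps}). This changes each cosine by $O(q_0^2t/\omega)$, where $t=\tau+T$. We expand the product in Eq.~(\ref{one}) into cosines of sums and differences. The substitution $m\to-m-k$ preserves $g_{km}$ and reverses $\gamma_{km}$, so the terms odd in $\gamma_{km}$ cancel. The two terms of $R$ then differ only by the sign of $b$. As a result
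\begin{multline}\label{law}
\langle R\rangle=1-\frac{16}{\omega^2}\,S(\omega,\tau,T)\\
+O\!\left(\frac{\langle{\cal B}\rangle\,q_0(1+q_0t)}{\omega^3}+\frac{\langle{\cal B}^2\rangle}{\omega^4}\right),
\end{multline}
where
\begin{multline}\label{S}
S=\sum_{k=1,2}\frac1{k^2}\Big[G_k(0,0)-G_k(\tau,\tau)\cos k\omega\tau\\
-G_k(\tau+T,\tau+T)\cos k\omega(\tau+T)\\
+\tfrac12G_k(2\tau+T,T)\cos k\omega(2\tau+T)\\
+\tfrac12G_k(T,2\tau+T)\cos k\omega T\Big]
\end{multline}
and
\begin{multline}\label{G}
G_k(\xi,\eta)=\sum_mg_{km}\Big\langle x^2\sum_{\rm nuclei}w_k\\
\times\cos(\gamma_{km}a\xi)\cos(\gamma_{km}xb\eta)\Big\rangle .
\end{multline}

The condition on the delays is now $q_0t\ll\omega/q_0$ instead of $q_0t\lesssim1$. To recover the old result, note that $\sum_mg_{km}=J(J+1)(2J-1)(2J+3)/30$ and that the directional average of $w_k$ is $|B|^2/5$, for both values of $k$. Hence $G_1(0,0)=G_2(0,0)$. For $q_0t\to0$ all the $G_k$ in Eq.~(\ref{S}) take this common value, and Eq.~(\ref{law}) becomes Eq.~(\ref{BP}).

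At longer delays each harmonic in the field has its own amplitude. Put $p=T/\tau$. If $p\notin\{0,\frac12,1,2\}$, the harmonics $\cos\omega T$ and $\cos2\omega T$ coincide with no other term of Eq.~(\ref{S}). Their amplitudes therefore follow from the exact echo:
\begin{multline}\label{extract}
G_k(T,2\tau+T)\\
=\lim_{\omega_0\to\infty}\frac{k^2}{4\omega_0}\int_{\omega_0}^{2\omega_0}\!\omega^2\left(1-\langle R\rangle\right)\cos k\omega T\,d\omega .
\end{multline}
In the same way the harmonic $\cos\omega(2\tau+T)$ gives $G_1(2\tau+T,T)$.

\section{Quadrupole Interaction}\label{sec:inv}

In this section we take the gradients to be uniaxial, as in \cite{WFE}, and to rotate rigidly during tunneling, as in \cite{Baz}:
\begin{equation}\label{axial}
\varphi^{(i)}_{\alpha\beta}=\pm q\left(u_{i\alpha}u_{i\beta}-\tfrac13\delta_{\alpha\beta}\right),\qquad {\bf u}_1\cdot{\bf u}_2=\cos\theta .
\end{equation}
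Here ${\bf u}_{1,2}$ are unit vectors, $0<q\le q_0$ and $0<\theta\le\pi/2$. The common sign drops out of Eq.~(\ref{G}), so we take it positive. Nuclei with $\theta=0$ do not affect the echo.

Put $v=q\sin\theta$. The unknown is the finite measure $\nu$ equal to $v^2$ times the mean number of nuclei per TLS with given $q$ and $\theta$. No form of $\nu$ is assumed. It lives on the triangle $0<v\le q\le q_0$, so by the Weierstrass theorem it is determined by its moments
\begin{equation}
\nu_{jl}=\int q^{2j}v^{2l}\,d\nu .
\end{equation}
For the present we regard the distribution of $x$ as known.

\subsection{Inversion formula}

Choose molecular axes in which
\begin{gather*}
{\bf u}_{1,2}=\left(\cos\tfrac\theta2,\ \pm\sin\tfrac\theta2,\ 0\right),\\
{\bf n}=\left(\sqrt\lambda\cos\tfrac\psi2,\ \sqrt\lambda\sin\tfrac\psi2,\ n_3\right),\qquad\lambda=1-n_3^2 .
\end{gather*}
A bar will denote the average over ${\bf n}$, that is, over uniformly distributed $n_3$ and $\psi$. Introduce
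\[
\alpha=\frac\lambda2-\frac13,\qquad\beta=\frac\lambda2\cos\psi,\qquad\sigma=\frac\lambda2\sin\psi .
\]
In these axes the only nonzero components of $B$ are $B_{12}=B_{21}=v/2$. Using $w_1=|B{\bf n}|^2-b^2$ and $|B|^2=\frac32b^2+2w_1+2w_2$, we find
\begin{gather}
a=q(\alpha+\beta\cos\theta),\qquad b=v\sigma,\qquad w_k=v^2\tilde w_k,\nonumber\\
\tilde w_1=\tfrac14\lambda-\sigma^2,\qquad\tilde w_2=\tfrac14(1-\lambda+\sigma^2).\label{ab}
\end{gather}
With $n=j+l$, Eq.~(\ref{G}) gives
\begin{gather}
\partial_\xi^{2j}\partial_\eta^{2l}G_k(0,0)=(-1)^n\,\Gamma_{kn}\langle x^{2l+2}\rangle M^{(k)}_{jl},\label{taylor}\\
M^{(k)}_{jl}=\int\overline{\tilde w_ka^{2j}b^{2l}}\,d\nu,\qquad\Gamma_{kn}=\sum_mg_{km}\gamma_{km}^{2n}.\nonumber
\end{gather}
We have $\Gamma_{1n}>0$ for all $J\ge1$. So $G_1$ determines all the numbers $M_{jl}\equiv M^{(1)}_{jl}$. Their generating function is
\begin{multline}\label{F}
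F=\sum_{j,l}\frac{(-1)^nM_{jl}\,\xi^{2j}\eta^{2l}}{(2j)!\,(2l)!}\\
=\int\overline{\tilde w_1\cos(a\xi+b\eta)}\,d\nu .
\end{multline}

The essential step is to replace $\eta^2$ by $\zeta=\eta^2-\xi^2$. For the harmonic (\ref{extract}) this variable is $4\tau(\tau+T)$. Re-expanding Eq.~(\ref{F}), we have
\begin{gather}
F=\sum_{j,l}\frac{(-1)^nD_{jl}\,\xi^{2j}\zeta^l}{(2j)!\,(2l)!},\nonumber\\
D_{jl}=\binom{2n}{2l}^{-1}\sum_{i=l}^n\binom il\binom{2n}{2i}M_{n-i,i}.\label{D}
\end{gather}
On the other hand, for a weight $f(\lambda)$ independent of $\psi$, the average over $\psi$ produces the Bessel function ${\rm J}_0$:
\begin{multline}\label{bessel}
\overline{f\cos(a\xi+b\eta)}=\overline{f\cos(q\alpha\xi)\,{\rm J}_0\!\left(\tfrac\lambda2\sqrt{q^2\xi^2+v^2\zeta}\right)}\\
=\sum_{j,l}\frac{(-1)^n\,\overline{f(\alpha+\beta)^{2j}\sigma^{2l}}}{(2j)!\,(2l)!}\,(q\xi)^{2j}(v^2\zeta)^l .
\end{multline}
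The second equality holds because the same Bessel expression is also the average of $f\cos[q(\alpha+\beta)\xi+v\sigma\sqrt\zeta]$.

The part $\lambda/4$ of $\tilde w_1$ is covered directly by Eq.~(\ref{bessel}). The part $-\sigma^2$ is obtained by applying $v^{-2}\partial_\eta^2$ to the case $f=1$, with
\[
\partial_\eta^2\zeta^l=2l(2l-1)\zeta^{l-1}+4l(l-1)\xi^2\zeta^{l-2}.
\]
Comparing coefficients, we arrive at a two-term relation
\begin{equation}\label{rec}
D_{jl}=K_{jl}\,\nu_{jl}-N_{jl}\,\nu_{j-1,l+1}.
\end{equation}
Its coefficients are pure numbers:
\begin{gather}
K_{jl}=\overline{\tilde w_1(\alpha+\beta)^{2j}\sigma^{2l}},\qquad L_{jl}=\overline{(\alpha+\beta)^{2j}\sigma^{2l}},\nonumber\\
N_{jl}=\frac{2j(2j-1)}{(2l+1)(2l+3)}\,L_{j-1,l+2},\qquad N_{0l}=0 .
\end{gather}
Since $\tilde w_1-\beta^2=\lambda(1-\lambda)/4\ge0$, all the $K_{jl}$ are positive. Solving Eq.~(\ref{rec}) at fixed $n=j+l$, we get the inversion formula
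\begin{equation}\label{inv}
\nu_{jl}=\sum_{i=0}^j\frac{D_{i,n-i}}{K_{i,n-i}}\prod_{s=i+1}^j\frac{N_{s,n-s}}{K_{s,n-s}} .
\end{equation}
For example, $\nu_{00}=10M_{00}$, $\nu_{01}=210M_{01}$ and $\nu_{10}=(315M_{10}+735M_{01})/4$.

Thus \emph{for every $J\ge1$ the function $G_1$ determines the joint distribution of the quadrupole constant and the rotation angle.}

\subsection{Which delays are needed}

Suppose that $S$ is known for all $\omega$ and $\tau$, but only for ratios $p=T/\tau$ in a set $\Pi$.

Let $\Pi$ be infinite. Then we know $G_k$ on infinitely many distinct rays $(\xi,\eta)=(p,2+p)\tau$. Each homogeneous part of the Taylor series of $G_k$ is a polynomial known on these rays, so it is known completely. Equation (\ref{inv}) then gives $\nu$.

Now let $\Pi$ be finite. Then Eq.~(\ref{S}) involves only a finite number $I$ of functions of $\tau$. Each is the restriction of $G_1$ or $G_2$ to a ray, origin included. Choose distinct angles $\theta_0,\dots,\theta_I$ in $(0,\pi/2)$. At the angle $\theta_j$ place a signed measure $\nu_j(dq)$. Both $a$ and $b$ are proportional to $q$, so the $i$th function has the form
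\begin{equation}\label{ray}
\sum_{j=0}^I\iint\cos(qy\tau)\,\kappa_{ij}(dy)\,\nu_j(dq).
\end{equation}
The $\kappa_{ij}$ are finite measures on a bounded interval of $y\ge0$. Let $\kappa'_{ij}$ be $\kappa_{ij}$ without its atom at $y=0$.

Finite signed measures on $(0,\infty)$ with support bounded above form a commutative ring with unit under multiplicative convolution $*$. In this ring consider the system
\[
\sum_j\kappa'_{ij}*\nu_j=0,\qquad i=1,\dots,I .
\]
It has more unknowns than equations, and it has a nonzero solution. This is trivial if all $\kappa'_{ij}$ vanish. Otherwise take a nonzero minor of the largest size $s$ and adjoin one more column. Use the signed $s\times s$ minors of these $s$ rows as the corresponding unknowns, and set the other unknowns to zero. Each equation is then the expansion of a vanishing determinant of size $s+1$.

Next convolve all the $\nu_j$ with $\delta_1-\delta_{1/2}$. This makes their total masses zero, so the atoms at $y=0$ no longer contribute to Eq.~(\ref{ray}). The solution remains nonzero, because each $\nu_j$ is unchanged near the upper end of its support. Finally rescale $q$ so that all supports lie in $(0,q_0]$.

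The positive and negative parts of this signed measure are two different distributions $\nu$ with the same data. Each is realized by drawing the nuclei of a TLS from a Poisson process of intensity $d\nu/v^2$, for which $\langle{\cal B}^2\rangle<\infty$. These ensembles may contain infinitely many arbitrarily weakly coupled nuclei.

We conclude that \emph{the high-field signal $S$ determines an arbitrary $\nu$ if and only if the set of ratios $T/\tau$ is infinite.} In particular the two-pulse signal, $\Pi=\{0\}$, does not.

Uniqueness itself is not confined to high fields. If the number of nuclei per TLS is bounded, Eq.~(\ref{R}) makes $\langle R\rangle$ an entire function of $\omega$, $\tau$ and $T$. Its values in any open region of these variables then determine $S$, and hence $\nu$.

\subsection{Distribution of asymmetries}

For $J\ge3/2$ we have $\Gamma_{2n}>0$ for all $n$. The second harmonic then allows us to drop the assumption that the distribution of $x$ is known. Let $\nu\ne0$ and put $X_l=\langle x^{2l+2}\rangle$. By Eq.~(\ref{taylor}) the data give $X_lM^{(k)}_{jl}$ for both $k$. From Eq.~(\ref{ab}),
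\begin{equation}\label{two}
M^{(k)}_{1l}=\overline{\tilde w_k\alpha^2\sigma^{2l}}\,\nu_{1l}+\overline{\tilde w_k\beta^2\sigma^{2l}}\,(\nu_{1l}-\nu_{0,l+1}).
\end{equation}

To see that these two equations are independent, put $s=2l$ and $\varrho[f]=\overline{f\alpha^2\sigma^s}\big/\overline{f\beta^2\sigma^s}$. We use the elementary averages
\begin{gather*}
\frac{\overline{\lambda^{s+1}}}{\overline{\lambda^s}}=\frac{2s+2}{2s+3},\qquad
\frac{\overline{\sin^{s+2}\psi}}{\overline{\sin^s\psi}}=\frac{s+1}{s+2},\\
\overline{\alpha^2\lambda^s}=\frac{(s^2+s+3)\,\overline{\lambda^s}}{9(2s+3)(2s+5)},
\end{gather*}
of which the first and third hold for odd $s$ as well. For the weights $\tilde w_1$ and $\tilde w_1+4\tilde w_2=1-3\lambda/4$ they give
\begin{gather*}
\varrho[\tilde w_1]=\frac{s^2+3s+9}{21(s+3)},\\
\varrho[\tilde w_1+4\tilde w_2]=\frac{s^3+6s^2+2s+27}{9(s+1)(s+5)}.
\end{gather*}
The second ratio exceeds the first by
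\[
\frac{4(s^4+9s^3+11s^2+6s+108)}{63(s+1)(s+3)(s+5)}>0 .
\]

Hence Eqs.~(\ref{two}) yield $X_l\nu_{0,l+1}$. The relation $M_{0,l+1}=K_{0,l+1}\nu_{0,l+1}$ yields $X_{l+1}\nu_{0,l+1}$. Their quotient is $X_{l+1}/X_l$. We thus know every $X_l/X_0$, and Eq.~(\ref{inv}) gives $X_0\nu$.

So \emph{for $J\ge3/2$ the echo determines both the measure $\langle x^2\rangle\nu$ and the normalized distribution of $|\Delta|/E$ weighted by $(\Delta/E)^2$.} The standard distribution of TLS parameters is therefore testable in principle and need not be assumed.

\section{Accuracy of the Reconstruction}

Let us fix $J$ and the distribution of $x$, put $q_0=1$, and consider measures $\nu$ of total mass at most one. Below, $C$ denotes positive constants that depend only on these choices. We compare two distributions by
\begin{equation}
{\rm dist}(\nu,\nu')=\sup_f\left|\int f\,d(\nu-\nu')\right|,
\end{equation}
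where $f(q,v)$ is bounded by one and has Lipschitz constant at most one. Let $e(\delta)$ be the supremum of this distance over all pairs whose signals satisfy $|S-S'|\le\delta$ for all $\omega$, $\tau$ and $T$. We shall show that for small $\delta$
\begin{equation}\label{sharp}
\frac1{C\ln(1/\delta)}\le e(\delta)\le\frac C{\ln(1/\delta)} .
\end{equation}

\subsection{Upper bound}

Averaging $S-S'$ against $\cos\omega T$ and $\cos\omega(2\tau+T)$ gives $|G_1-G_1'|\le4\delta$ on a dense subset of the first quadrant. By continuity and evenness this holds on the whole plane.

The difference $G_1-G_1'$ is an entire function of exponential type at most $\gamma=\max_m|\gamma_{1m}|$ in each variable. Bernstein's inequality \cite{Timan} says that differentiation increases the supremum of such a function on the real plane by at most the factor $\gamma$. Also $\Gamma_{1n}\ge\gamma^{2n}/C$ and $\langle x^{2l+2}\rangle\ge\langle x^2\rangle^{l+1}$. Equations (\ref{taylor}) and (\ref{D}) then give
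\[
|D_{jl}-D'_{jl}|\le C^{n+1}\delta .
\]

It remains to control the product in Eq.~(\ref{inv}). We have $\partial_\psi\beta=-\sigma$ and $\partial_\psi\sigma=\beta$. The average of $\partial_\psi[(\alpha+\beta)^{2j+1}\sigma^{2l+1}]$ vanishes, so
\begin{multline*}
(2j+1)L_{j,l+1}=(2l+1)\,\overline{(\alpha+\beta)^{2j+1}\beta\sigma^{2l}}\\
\le(2l+1)\sqrt{K_{jl}L_{j+1,l}} .
\end{multline*}
Here we used the Cauchy--Schwarz inequality and $\beta^2\le\tilde w_1$. With $\ell_j=L_{j,n+1-j}$ it follows that
\begin{equation}
\frac{N_{j,n-j}}{K_{j,n-j}}\le\frac{\ell_{j-1}\ell_{j+1}}{\ell_j^2}.
\end{equation}
These bounds telescope, and the product in Eq.~(\ref{inv}) is at most $\ell_i\ell_{j+1}/(\ell_{i+1}\ell_j)$. All the $\ell_j$ and $K_{j,n-j}$ lie between $C^{-n-1}$ and $1$, because $\tilde w_1$, $|\alpha+\beta|$ and $|\sigma|$ are at most one and are bounded below on some fixed spherical cap. Therefore
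\begin{equation}\label{mom}
|\nu_{jl}-\nu'_{jl}|\le C^{j+l+1}\delta .
\end{equation}

Now extend a test function $f$ to $[0,1]^2$ with the same bounds, and then evenly to $[-1,1]^2$. By Jackson's theorem \cite{Timan} it lies within $C/n$ of a polynomial of degree at most $n$ in each variable. We may take this polynomial even in both variables. It is bounded by $C$ on the square, so the absolute values of its coefficients sum to at most $C^n$. Equation (\ref{mom}) gives
\[
{\rm dist}(\nu,\nu')\le C/n+C^n\delta .
\]
Choosing $n$ as a small multiple of $\ln(1/\delta)$ proves the upper bound.

\subsection{Lower bound}

Logarithmic instability typically arises when certain oscillations of the unknown are invisible in the data, as in limited-angle tomography \cite{KRS}. We construct such oscillations explicitly.

On the space of $(q,\theta,{\bf n})$ with $0<\theta<\pi/2$, use the variables $q$, $c=\cos\theta$, $z_i={\bf n}\cdot{\bf u}_i$ and $Z={\bf n}\cdot({\bf u}_1\times{\bf u}_2)$. They are tied by the single relation
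\[
\Xi\equiv Z^2+z_1^2+z_2^2-2cz_1z_2+c^2-1=0 .
\]
Put $X=z_1z_2$ and $Y=c-X$, and consider the vector field
\begin{multline}
{\cal D}=6qXY\partial_q+(1-c^2)(X+c)\partial_c-YZ(3X+c)\partial_Z\\
-Yz_2(3z_1^2-1)\partial_{z_1}-Yz_1(3z_2^2-1)\partial_{z_2}.
\end{multline}
Direct differentiation gives ${\cal D}\Xi=-2Y(3X+c)\Xi$, so ${\cal D}$ is tangent to our space. We have $a\pm b=q(z_{1,2}^2-\frac13)$. With $\Theta=\ln(q\sin^2\theta)$ we find
\begin{equation}\label{flow}
{\cal D}a={\cal D}b=0,\qquad{\cal D}\Theta=-4X^2-2Y^2 .
\end{equation}
Since $X+Y=c>0$, the last expression never vanishes. Thus we can always change $\Theta$ without changing either of the measured frequencies.

Fix a closed rectangle inside $0<q<1$, $0<\theta<\pi/2$, and a smaller rectangle in its interior. For each integer $s\ge1$ there is a smooth function $0\le\Phi_s\le1$ that is supported in the first rectangle, equals one on the second, and has derivatives of each order $i\le s$ bounded by $(Cs)^i$. It is obtained by convolving the indicator of an intermediate rectangle $s$ times with a bump of width proportional to $1/s$ \cite{Horm}. Define
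\begin{equation}\label{pair}
d\nu_\pm=\kappa\,\Phi_s\,(1\pm\cos\Omega\Theta)\,dq\,d\theta .
\end{equation}
The constant $\kappa>0$ is fixed and small, so that these distributions need at most one nucleus per TLS.

By Eq.~(\ref{G}), the difference of their functions $G_k$ is a bounded combination of the real parts of integrals
\[
{\cal I}=\int\Phi_s\tilde w_k\,f(a,b)\,e^{i\Omega\Theta}\,dq\,d\theta\,d{\bf n},
\]
where $f$ is smooth and $|f|\le1$. The delays enter only through $f$. By Eq.~(\ref{flow}), the operator ${\cal L}=({\cal D}\Theta)^{-1}{\cal D}$ multiplies $fe^{i\Omega\Theta}$ by $i\Omega$. Integrating by parts $s$ times, we get
\[
|{\cal I}|\le C\,\Omega^{-s}\max\left|({\cal L}^{\rm t})^s(\Phi_s\tilde w_k)\right| .
\]

The transpose ${\cal L}^{\rm t}$ is a first-order operator. Its coefficients are analytic near the compact region of integration. At any given point we may replace $\Phi_s$ by its Taylor polynomial of degree $s$ there. This polynomial is bounded by $e^{Cs}$ on a complex coordinate ball of fixed radius. We apply Cauchy's estimate $s$ times, each time reducing the radius by the fraction $1/(2s)$ of its initial value. This bounds the maximum by $(Cs)^s$.

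Taking $s$ to be the integer part of $\Omega/(eC)$, and enlarging $C$, we obtain for all fields and delays
\begin{equation}
|S_+-S_-|\le Ce^{-\Omega/C}.
\end{equation}

On the other hand, let $\Phi\ge0$ be a fixed nonzero smooth bump inside the smaller rectangle. Then $\Phi\cos(\Omega\Theta)/(C\Omega)$ is an admissible test function. Its integral against $\nu_+-\nu_-$ is $(2\kappa/C\Omega)\int\Phi\cos^2\Omega\Theta\,dq\,d\theta$, and the last integral tends to $\frac12\int\Phi\,dq\,d\theta$. So ${\rm dist}(\nu_+,\nu_-)\ge1/(C\Omega)$ for large $\Omega$. Choosing $\Omega$ as a large multiple of $\ln(1/\delta)$ completes the proof of Eq.~(\ref{sharp}).

Each fixed moment of $\nu$ therefore depends on the data with an error linear in $\delta$, by Eq.~(\ref{mom}). Fine ripples of $\nu$ in the variable $q\sin^2\theta$, however, are exponentially faint in $S$, whatever method is used to analyze it.

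\section{Dipole-dipole Interaction}

Consider first an isolated pair of identical nuclei with spin $1/2$ and magnetic moment $\mu$, separated by the vector $r_{12}{\bf u}$. In terms of the total spin $\hat{\bf J}$ their interaction is
\begin{equation}
-\frac{6\mu^2}{r_{12}^3}\left[(\hat{\bf J}\cdot{\bf u})^2-\tfrac13\hat{\bf J}^2\right].
\end{equation}
It vanishes in the singlet. In the triplet it has the form (\ref{axial}) with $J=1$ and $q=6\mu^2/r_{12}^3$. Thus $R=\frac14+\frac34R_{J=1}$ with $\omega=2\mu H$, and all our results for $J=1$ apply. For pairs that rotate rigidly, the echo determines the joint distribution of the internuclear distance and the rotation angle.

Larger clusters behave differently. Take any finite number of such spins. In the frame rotating with the frequency $\omega$, the nonsecular terms oscillate as $e^{\pm i\omega t}$ and $e^{\pm2i\omega t}$. One integration by parts shows that at fixed delays they change $U_\pm$ by $O(1/\omega)$. The Zeeman evolution commutes with the remaining terms and cancels in Eq.~(\ref{R}). Hence $R$ tends to a limit $R_\infty$ computed with the secular Hamiltonians. In the two wells these are $\frac14\sum_{i<j}d^{(1,2)}_{ij}\hat h_{ij}$, where
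\begin{gather*}
\hat h_{ij}=2\hat\sigma_i^z\hat\sigma_j^z-\hat\sigma_i^x\hat\sigma_j^x-\hat\sigma_i^y\hat\sigma_j^y,\\
d_{ij}=2\mu^2\left[1-3({\bf n}\cdot{\bf u}_{ij})^2\right]/r_{ij}^3 .
\end{gather*}

With $\|\hat O\|^2={\rm tr}\,\hat O^\dagger\hat O$, Eq.~(\ref{R}) gives the identity
\begin{equation}\label{comm}
1-{\rm Re}\,r=\tfrac12\left\|[U_+(t_+),U_-(t_-)]\right\|^2 .
\end{equation}
Only bonds that share one spin fail to commute. With $(g_x,g_y,g_z)=(-1,-1,2)$,
\[
[\hat h_{12},\hat h_{13}]=4i\sum_{\alpha\beta\gamma}\epsilon_{\alpha\beta\gamma}\,g_\alpha^{-1}\,\hat\sigma_1^\alpha\hat\sigma_2^\beta\hat\sigma_3^\gamma .
\]
This operator has squared norm $72$. The three such operators of one triple are mutually orthogonal, because $\sum_{\alpha\ne\beta}g_\alpha^{-1}g_\beta^{-1}=0$. Those of different triples are orthogonal too. Also $[\hat h_+,\hat h_-]$ is $x$ times the commutator of the Hamiltonians of the two wells. Expanding Eq.~(\ref{comm}) at small $t=\tau+T$, we get
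\begin{multline}\label{plateau}
1-{\rm Re}\,R_\infty=\frac9{64}\,x^2\tau^2(\tau+T)^2\\
\times\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\left(d_{ij}^{(1)}d_{ik}^{(2)}-d_{ik}^{(1)}d_{ij}^{(2)}\right)^2+O(t^5).
\end{multline}
For $x\ne0$ the echo is fully restored at all delays if and only if this sum vanishes.

Suppose that nuclei $i,j,k$ are not collinear in the first well and that the axis ${\bf u}_{ij}$ changes during tunneling. The quadratic forms ${\bf n}^2-3({\bf n}\cdot{\bf u})^2$ are irreducible, and forms with different axes are not proportional. By unique factorization the corresponding bracket is nonzero for almost all ${\bf n}$, so the loss survives averaging.

Shumilin and Parshin \cite{SP2} noted that the reduction to pairs fails for $E_d\tau\gtrsim1$, where $E_d$ is the dipolar energy. Equation (\ref{plateau}) shows that it also fails at short delays once the field is high enough. The dipolar version of Eq.~(\ref{BP}) tends to one, whereas the exact echo does not.

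\section{Conclusions}

We have extended the high-field theory of the three-pulse echo in glasses to delays long compared with the inverse quadrupole splitting, with a bound on the remainder. The universal curve (\ref{BP}) is the short-delay limit. Beyond this limit the amplitudes of the field oscillations carry structural information.

For rigidly rotating uniaxial gradients and spin pairs, the single harmonic $\cos\omega T$ determines the full joint distribution of coupling constant and rotation angle. Infinitely many ratios $T/\tau$ are necessary and sufficient, and the best possible accuracy is logarithmic. For $J\ge3/2$ the second harmonic also gives the distribution of TLS asymmetries.

The two negative statements, on finite sets of ratios and on accuracy, concern the leading high-field signal $S$. Whether intermediate fields allow a more stable reconstruction remains open. So does the inverse problem for nonaxial gradients, to which Eq.~(\ref{law}) still applies.

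\end{document}
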